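\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\efr}{\mathrm{efr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\h}{\mathrm h}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator*{\colim}{colim}

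\title{A short proof that framed transfers are Gysin transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto, Hoyois, Khan, Sosnilo, and Yakerson proved that three constructions of framed transfers on a motivic spectrum agree: by fundamental classes, by Voevodsky's collapse map, and by the reconstruction theorem. We give a simpler proof, over an arbitrary base and with the same naturality. It rests on one straight-line homotopy of embeddings and on the fact that two retractions of an equivalence are homotopic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two separate theories equip the cohomology represented by a motivic spectrum with transfers along framed finite syntomic morphisms. One is the theory of fundamental classes of Levine \cite{Lev} and of D\'eglise, Jin, and Khan \cite{DJK}. The other is the theory of framed correspondences, begun by Voevodsky \cite{Voe01}, developed by Garkusha and Panin \cite{GP}, and turned into a recognition principle in \cite{EHKSY1}. The main theorem of Elmanto, Hoyois, Khan, Sosnilo, and Yakerson in \cite{EHKSY2} says that the resulting transfers are the same. This note gives a simpler proof of it.

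\subsection{Comparison of transfers}
Let $S$ be a scheme and $E\in\SH(S)$. A framed correspondence is a span of $S$-schemes $X\leftarrow Z\to Y$ whose left leg $f$ is finite syntomic, with a trivialization of the cotangent complex $\sL_f$ in $K(Z)$. One can extract a map $E(Y)\to E(X)$ from it in three ways.
\begin{enumerate}
\item \emph{The fundamental transfer} $\tr_\eta$ multiplies by the fundamental class of $f$ and pushes forward.
\item \emph{The Voevodsky transfer} $\tr_V$ is a Pontryagin--Thom collapse. It is defined when $Z$ is given by $n$ equations on an \'etale neighborhood in $\A^n_X$, and it extends to all framed correspondences if $Y$ is smooth.
\item \emph{The transfer from the recognition principle} applies the framed suspension spectrum functor and then the equivalence $\SH^\fr(S)\simeq\SH(S)$. Here $X$ and $Y$ are smooth.
\end{enumerate}
By \cite[Theorems 3.2.11, 3.3.6, and 3.3.10]{EHKSY2}, constructions (1) and (2) agree for all $X$ and $Y$, and all three agree for smooth $X$ and $Y$, naturally in $E$, $X$, and $Y$. These statements are Theorems \ref{thm:one} and~\ref{thm:two} below.

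\subsection{Method and earlier work}
The proof has three steps. First, the collapse map is the pushforward, because both retract the equivalence from the homology of $X$ to that of $\A^n_X$ (Lemma~\ref{lem:collapse}). Second, the class defined by the equations is the fundamental class, because a straight line joins the given embedding of $Z$ to its canonical one (Lemma~\ref{lem:line}). Third, the transfers (2) and (3) agree, because both retract the equivalence supplied by the reconstruction theorem (Theorem~\ref{thm:two}).

In \cite{EHKSY2}, (1) and (2) are compared through a diagram of Gysin maps for the compactification $(\PP^1)^n$. That argument uses cdh descent, a lemma on the boundary of $(\PP^1)^n$, and repeated applications of the composition formula for immersions and smooth morphisms. Then (2) and (3) are compared inside a double colimit, using a lemma on iterated $\T$-stabilization. We need neither the diagram, nor cdh descent, nor either lemma, and we use the composition formula only when one factor is a zero section. We also check compatibility with increasing $n$, which is not spelled out there. The results we quote are all used in the original proof as well. In particular, the reconstruction theorem enters only in the comparison with (3), which cannot be stated without it.

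Several ideas are borrowed. Pulling back the Thom class along the equations is a step of the proof in \cite{EHKSY2}. The straight-line homotopy is the classical device for showing that a Pontryagin--Thom map does not depend on the embedding, and the contractibility of spaces of embeddings is also central to \cite{EHKSY1}. The prespectrum in \S\ref{ssec:recog} goes back to Voevodsky and to \cite{GP}. Its relation to the reconstruction theorem is explained in \cite[\S2]{BE}, and its infinite loop space occurs in the proof in \cite{EHKSY2}. We map it back to $\Sigma^\infty Y_+$ by the universal property of linearization, in the spirit of Goodwillie \cite{Goo}. The closest uniqueness statement known to us is that of Hoyois \cite[\S3]{Hoy}. It concerns transfers that are already coherently compatible with composition, which is not known beforehand for (1) or (2). For recent work on coherent Gysin maps and on transfers without $\A^1$-invariance, none of which is used here, see \cite{DFJ}, \cite{Tan}, and \cite[\S21]{CMS}.

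\subsection{Conventions and notation}
\begin{itemize}
\item The base scheme $S$ is arbitrary. ``Natural'' is meant in the $\infty$-categorical sense.
\item Unless stated otherwise, quotients and smash products are taken in pointed Nisnevich sheaves.
\item We write $\T=\A^1/(\A^1-0)$, $\PP=(\PP^1,\infty)$, and $\Sigma^\infty=\Sigma^\infty_\T$. The collapse map $\kappa\colon\PP\to\PP^1/(\PP^1-0)\simeq\T$ is a motivic equivalence.
\item As in \cite{EHKSY1,EHKSY2}, \'etale neighborhoods may be algebraic spaces, to which $\SH(-)$ is extended by Nisnevich descent.
\end{itemize}

\section{Preliminaries}

This section fixes notation. In \S\ref{ssec:coh} we recall what is needed from the six operations \cite{Ayo,CD}, and in \S\ref{ssec:fund} what is needed from \cite{DJK}.

\subsection{Cohomology theories}\label{ssec:coh}

\subsubsection{Cohomology}
For $E\in\SH(S)$ and $X\in\Sch_S$, let $E_X$ be the pullback of $E$ to $X$, and set
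\[
E_n(X)=\Maps(\one_X,\Sigma^n_\T E_X),\qquad E(X)=E_0(X).
\]
Each $E_n$ is an $\A^1$-invariant Nisnevich sheaf on $\Sch_S$. It can thus be evaluated on a pointed sheaf $A$, and $E_n(A)\simeq E_{n+1}(A\wedge\T)$.

\subsubsection{Homology}\label{sssec:homology}
For $p\colon M\to X$ separated of finite type, set
\[
H(M)=\Maps(\one_X,p_!p^!E_X).
\]
The counit maps make $H$ a covariant functor of the $X$-scheme $M$, naturally in $X$ and $E$. We have $H(X)=E(X)$, and $H(M)\simeq\Maps(\one_M,p^!E_X)$ if $p$ is proper. For the projection $\pi\colon\A^n_X\to X$, the map $\pi_*\colon H(\A^n_X)\to H(X)$ is an equivalence, since $\pi_!\pi^!\simeq\pi_\sharp\pi^*\simeq\id$.

\subsubsection{Supports}\label{sssec:supports}
Let $Q_n$ be the quotient of $(\PP^1)^n_X$ by its divisor at infinity. Let $i\colon Z\hookrightarrow\A^n_X$ be a closed subscheme that is finite over $X$. Then $Z$ is closed in $(\PP^1)^n_X$, so there are collapse maps
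\[
\PP^{\wedge n}\wedge X_+\longrightarrow Q_n\longrightarrow \A^n_X/(\A^n_X-Z).
\]
By the localization sequences, $E_n$ takes the second map to the map
\[
\Maps(\one_X,\pi_!i_!i^!\Sigma^n_\T\pi^*E_X)\to\Maps(\one_X,\pi_!\Sigma^n_\T\pi^*E_X)
\]
that enlarges the support. The purity equivalence $\Sigma^n_\T\pi^*\simeq\pi^!$ identifies this with $i_*\colon H(Z)\to H(\A^n_X)$. In the same way, the collapse map $Q_{n+1}\to Q_n\wedge\T$ induces the pushforward $H(\A^n_X)\to H(\A^{n+1}_X)$ along $\A^n\times0\subset\A^{n+1}$.

\subsection{Fundamental classes}\label{ssec:fund}

\subsubsection{Bivariant classes}
For $f\colon Z\to X$ a separated lci morphism of finite type, set
\[
B(f)=\Maps(\Sigma^{\sL_f}\one_Z,f^!\one_X),
\]
where the twist is given by the motivic J-homomorphism \cite[\S16.2]{BH}. These spaces have pullbacks along tor-independent Cartesian squares. They also have associative products $B(f)\times B(f')\to B(f'\circ f)$, written $c\cdot c'$, which commute with pullbacks. The pullback $B(f)\to B(f\times\A^1)$ is an equivalence. If $f$ is a closed immersion, so is the pullback to an \'etale neighborhood of $Z$.

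\subsubsection{Thom classes}\label{sssec:thom}
Let $q\colon W\to M$ be a vector bundle with zero section $s$. By definition $\Sigma^{\sL_s}=s^!q^*$, so the identity is an element $t_W\in B(s)$, the \emph{Thom class}. We write $t_n$ for $t_{\A^n}$. The Thom space is a symmetric monoidal functor of $W$, natural in $M$. Hence Thom classes are coherently compatible with base change and with direct sums:
\[
t_W\cdot t_{W'}\simeq t_{W\oplus W'}\simeq t_{W'}\cdot t_W.
\]
Here and below, pullbacks of vector bundles are omitted from the notation.

\subsubsection{}
A smooth morphism $q$ has a fundamental class $\eta_q\in B(q)$, given by the purity equivalence. A regular closed immersion $j$ has a fundamental class $\eta_j\in B(j)$, given by deformation to the normal cone \cite[Definition 3.2.5]{DJK}. We quote three standard properties.

\begin{prop}\label{prop:DJK}\leavevmode
\begin{enumerate}
\item[(i)] The class $\eta_j$ is natural for tor-independent base change of $j$.
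\item[(ii)] For a vector bundle $q\colon W\to M$ with zero section $s$, we have $\eta_s\simeq t_W$ and $t_W\cdot\eta_q\simeq1$, naturally in $(M,W)$.
\item[(iii)] For a regular closed immersion $j\colon Z\hookrightarrow M$, the immersion $(j,0)\colon Z\hookrightarrow M\times\A^1$ satisfies $\eta_{(j,0)}\simeq\eta_j\cdot t_1$, naturally for tor-independent base change of $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Base change and the composition formula are \cite[Theorems 3.2.21 and 3.3.2]{DJK}. They give (i) and $\eta_s\cdot\eta_q\simeq1$. The class $\eta_s$ is the Morel--Voevodsky purity equivalence, which for a zero section is the identity of the Thom space \cite[Lemma 2.2]{Voe03}. This gives (ii), and (iii) is then the composition formula for $Z\subset M\subset M\times\A^1$. These classes and homotopies are natural by construction, as is also observed in \cite[\S2.2]{EHKSY2}: they arise by applying the six operations to the deformation space and to the double deformation space of \cite[3.2.19]{DJK}, and both spaces commute with tor-independent base change.
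\end{proof}

\subsubsection{}
Let $f\colon Z\to X$ factor as a regular closed immersion $j\colon Z\hookrightarrow W$ followed by a vector bundle $q\colon W\to X$. For $c\in B(j)$, set
\[
[c]=c\cdot\eta_q\in B(f).
\]
If $W'$ is a second vector bundle over $X$, then
\begin{equation}\label{eq:stab}\tag{$*$}
t_{W'}\cdot\eta_{W\oplus W'\to X}\simeq\eta_{W\to X},\qquad\text{and hence}\qquad[c\cdot t_{W'}]\simeq[c].
\end{equation}
Indeed, multiplication by $t_W$ is an equivalence $B(q)\to B(\id_X)$ by homotopy invariance, and it sends both sides of the first formula to $1$ by Proposition~\ref{prop:DJK}(ii). The homotopies \eqref{eq:stab} so defined inherit from \ref{sssec:thom} their naturality and their compatibility with direct sums in $W'$.

\section{Comparison of transfers}

We recall the fundamental transfer in \S\ref{ssec:fundtr}. We compare it with the Voevodsky transfer in \S\ref{ssec:voev}, and we compare the latter with the transfer from the recognition principle in \S\ref{ssec:recog}. The two arguments are independent of each other.

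\subsection{The fundamental transfer}\label{ssec:fundtr}

\subsubsection{}
For $X,Y\in\Sch_S$, let $\Corr^\fr_S(X,Y)$ be the $\infty$-groupoid of spans $X\xleftarrow fZ\xrightarrow gY$ over $S$ with $f$ finite syntomic, together with a path $\tau\colon0\simeq\sL_f$ in $K(Z)$. The path $\tau$ turns a class $c\in B(f)$ into a map $\one_Z\to f^!\one_X$, so multiplication by $c$ is a map $E(Z)\to H(Z)$. We obtain a transfer
\[
\tr(c)\colon E(Y)\xrightarrow{g^*}E(Z)\xrightarrow{\cdot\,c}H(Z)\xrightarrow{f_*}H(X)=E(X),
\]
which is natural in $E$, $X$, $Y$, the correspondence, and the class $c$.

A closed immersion of $Z$ into a smooth $X$-scheme is regular, and its base change along any $X'\to X$ is tor-independent. This applies to the canonical embedding
\[
e\colon Z\hookrightarrow W=\operatorname{Spec}\operatorname{Sym}(f_*\sO_Z)
\]
into a vector bundle over $X$.

\begin{defn}[{\cite[\S3.1]{EHKSY2}}]
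The fundamental class of $f$ is $\eta_f=[\eta_e]\in B(f)$. The \emph{fundamental transfer} of $\alpha=(Z,f,g,\tau)$ is $\tr_\eta(\alpha)=\tr(\eta_f)$.
\end{defn}

\subsection{The Voevodsky transfer}\label{ssec:voev}

\subsubsection{}\label{sssec:efr}
An equationally framed correspondence $\alpha\in\Corr^{\efr,n}_S(X,Y)$ consists of a closed subscheme $i\colon Z\hookrightarrow\A^n_X$ finite over $X$, an \'etale neighborhood $U$ of $Z$, and a morphism $(\varphi,g)\colon U\to\A^n\times Y$ with $\varphi^{-1}(0)=Z$. The neighborhood is taken up to refinement. Refinements form a cofiltered category and our constructions are natural in $U$, so this causes no ambiguity.

The map $f\colon Z\to X$ is syntomic and $\varphi$ is a regular sequence along $Z$ \cite[Proposition 2.1.18]{EHKSY1}. Thus $\varphi$ trivializes the conormal sheaf, which gives a path $\tau\colon0\simeq\sO^n-\sO^n\simeq\sL_f$. Moreover, $i$ is a tor-independent pullback of the zero section along $\varphi$, so we have a class
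\[
\theta(\alpha)=[\varphi^*t_n]\in B(f).
\]

The suspension $\sigma\alpha$ has level $n+1$ and is given by $(i,0)$, $U\times\A^1$, and $\varphi\times\id$. Since $(\varphi\times\id)^*t_{n+1}\simeq\varphi^*t_n\cdot t_1$, formula \eqref{eq:stab} gives $\theta(\sigma\alpha)\simeq\theta(\alpha)$. The colimit along $\sigma$ is denoted by $\Corr^\efr_S(X,Y)$. A natural homotopy between maps out of this sequential colimit amounts to a natural homotopy at each level, together with one compatibility with $\sigma$ for each $n$. Finally, the forgetful map
\[
\rho\colon\Corr^\efr_S(-,Y)\to\Corr^\fr_S(-,Y),\qquad\alpha\mapsto(Z,f,g,\tau),
\]
is a motivic equivalence of presheaves on $\Sch_S$ when $Y$ is smooth \cite[Corollary 2.3.27]{EHKSY1}.

\begin{defn}[{\cite[3.2.6]{EHKSY2}}]
For $\alpha\in\Corr^{\efr,n}_S(X,Y)$, consider the map of pointed sheaves
\[
\hat\alpha\colon\PP^{\wedge n}\wedge X_+\longrightarrow\A^n_X/(\A^n_X-Z)\simeq U/(U-Z)\xrightarrow{(\varphi,g)}\T^{\wedge n}\wedge Y_+.
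\]
The \emph{Voevodsky transfer} is
\[
\tr_V(\alpha)\colon E(Y)\simeq E_n(\T^{\wedge n}\wedge Y_+)\xrightarrow{\hat\alpha^*}E_n(\PP^{\wedge n}\wedge X_+)\simeq E(X),
\]
where the last equivalence comes from $\kappa^{\wedge n}$.
\end{defn}

Suspending $\alpha$ smashes $\hat\alpha$ with $\kappa$, so $\tr_V$ is defined on $\Corr^\efr_S(X,Y)$. If $Y$ is smooth, it extends uniquely along $\rho$, because $\Maps(E(Y),E(-))$ is an $\A^1$-invariant Nisnevich sheaf.

\begin{lem}\label{lem:collapse}
There is a natural homotopy $\tr_V(\alpha)\simeq\tr(\theta(\alpha))$, compatible with suspension.
\end{lem}

\begin{proof}
The equivalence $E(Y)\simeq E_n(\T^{\wedge n}\wedge Y_+)$ is multiplication by $t_n$, and $(\varphi,g)^*$ takes $y\cdot t_n$ to $g^*y\cdot\varphi^*t_n$. The identification $E_n(\A^n_X/(\A^n_X-Z))\simeq H(Z)$ of \ref{sssec:supports} is multiplication by $\eta_\pi$. It takes this element to $g^*y\cdot\theta(\alpha)$, the two twists by $\sO^n$ being cancelled as in the definition of $\tau$. By \ref{sssec:supports}, $\tr_V(\alpha)$ is therefore the composite
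\[
E(Y)\xrightarrow{g^*}E(Z)\xrightarrow{\cdot\,\theta(\alpha)}H(Z)\xrightarrow{i_*}H(\A^n_X)\xrightarrow{r_n}E(X),
\]
where $r_n$ is induced by $\PP^{\wedge n}\wedge X_+\to Q_n$ and does not depend on $\alpha$.

This factorization is compatible with suspension. Up to $H(Z)$, suspension multiplies by $t_1$, which is absorbed by \eqref{eq:stab} just as it is for $\theta$. For the last two maps, apply $E_{n+1}$ to the strictly commutative diagram of collapse maps
\[
\begin{tikzcd}[column sep=1.5em]
\PP^{\wedge(n+1)}\wedge X_+\ar{r}\ar{d}[swap]{\kappa}&Q_{n+1}\ar{r}\ar{d}&\A^{n+1}_X/(\A^{n+1}_X-Z)\ar{d}{\simeq}\\
(\PP^{\wedge n}\wedge X_+)\wedge\T\ar{r}&Q_n\wedge\T\ar{r}&\bigl(\A^n_X/(\A^n_X-Z)\bigr)\wedge\T.
\end{tikzcd}
\]
In particular, the maps $r_n$ assemble into a map $r\colon\colim_nH(\A^n_X)\to E(X)$.

Since $r_0=\id$, the map $r$ is a retraction of $E(X)=H(\A^0_X)\to\colim_nH(\A^n_X)$, which is an equivalence by \ref{sssec:homology}. The map $\pi_*$ is another retraction. Hence $r\simeq\pi_*$, naturally in $E$ and $X$, and so $r\circ i_*\simeq f_*$.
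\end{proof}

\begin{rem}
The formula for $\tr_V$ in \cite[Definition 3.2.3]{EHKSY2} has the inverse of $H(X)\to H(\A^n_X)$ in place of $r_n$. The proof shows that this is the same map.
\end{rem}

\begin{lem}\label{lem:line}
There is a natural homotopy $\eta_f\simeq\theta(\alpha)$ in $B(f)$, compatible with suspension.
\end{lem}

\begin{proof}
For a regular closed immersion $j\colon N\hookrightarrow M$, applying Proposition~\ref{prop:DJK}(iii) $n$ times gives a homotopy
\begin{equation}\label{eq:iter}\tag{$**$}
\eta_{(j,0)}\simeq\eta_j\cdot t_n,\qquad\text{where }(j,0)\colon N\hookrightarrow M\times\A^n.
\end{equation}
Using the embeddings $(e,0)$ and $(0,i)$ of $Z$ in $W\times\A^n$, we construct homotopies
\[
\eta_f=[\eta_e]\overset{(1)}\simeq[\eta_{(e,0)}]\overset{(2)}\simeq[\eta_{(0,i)}]\overset{(3)}\simeq[\varphi^*t_n]=\theta(\alpha).
\]

(1) Combine \eqref{eq:iter} for $j=e$ with \eqref{eq:stab}.

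(2) Consider the morphism of $X\times\A^1$-schemes
\[
J\colon Z\times\A^1\to W\times\A^n\times\A^1,\qquad(z,a)\mapsto\bigl((1-a)\,e(z),\ a\,i(z),\ a\bigr).
\]
It is a closed immersion where $1-a$ is invertible because $e$ is one, and where $a$ is invertible because $i$ is one. So it is a closed immersion, and it is regular since $f$ is syntomic. By Proposition~\ref{prop:DJK}(i), the class $[\eta_J]\in B(f\times\A^1)$ restricts to $[\eta_{(e,0)}]$ at $a=0$ and to $[\eta_{(0,i)}]$ at $a=1$. Both restriction maps are inverse to the equivalence $B(f)\to B(f\times\A^1)$.

(3) Let $s$ be the zero section of $W$. On the \'etale neighborhood $W\times_XU$, the immersion $(0,i)$ is the tor-independent pullback of $(s,0)\colon X\hookrightarrow W\times\A^n$ along $\psi=\id\times\varphi\colon W\times_XU\to W\times\A^n$. Proposition~\ref{prop:DJK}(i,ii), formula \eqref{eq:iter} for $j=s$, and \ref{sssec:thom} give
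\[
\eta_{(0,i)}\simeq\psi^*\eta_{(s,0)}\simeq\psi^*(t_W\cdot t_n)\simeq\varphi^*t_n\cdot t_W.
\]
Now apply \eqref{eq:stab}.

Each of these homotopies is natural. It remains to consider suspension, which replaces each of the immersions $j=(e,0)$, $J$, $(0,i)$, $(s,0)$ by $(j,0)$. In all four cases we identify the new class with $\eta_j\cdot t_1$ by Proposition~\ref{prop:DJK}(iii). The homotopies \eqref{eq:iter} respect these identifications by their inductive definition. The pullbacks along $a=0$, $a=1$, and $\psi$ respect them because (iii) is natural for base change. The homotopy $\eta_s\simeq t_W$ does not involve $n$. The remaining steps only reorder or cancel Thom classes by \ref{sssec:thom} and \eqref{eq:stab}, and these operations are compatible with adding a summand $\A^1$.
\end{proof}

\begin{thm}\label{thm:one}
Let $X,Y\in\Sch_S$ and $E\in\SH(S)$. There is a homotopy
\[
\tr_V\simeq\tr_\eta\circ\rho\colon\Corr^\efr_S(X,Y)\to\Maps(E(Y),E(X)),
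\]
natural in $E$, $X$, and $Y$. If $Y$ is smooth over $S$, then $\tr_V\simeq\tr_\eta$ on $\Corr^\fr_S(X,Y)$.
\end{thm}

\begin{proof}
Lemmas \ref{lem:collapse} and~\ref{lem:line} give $\tr_V(\alpha)\simeq\tr(\theta(\alpha))\simeq\tr(\eta_f)$, naturally and compatibly with suspension. The last assertion follows from the uniqueness of extensions along $\rho$.
\end{proof}

\subsection{The transfer from the recognition principle}\label{ssec:recog}

\subsubsection{}
The spaces $\Corr^\fr_S(X,Y)$ are the mapping spaces of a symmetric monoidal $\infty$-category $\mathbf{Corr}^\fr(\Sm_S)$, from which the $\infty$-category $\SH^\fr(S)$ is built \cite[\S3]{EHKSY1}. Let $\Sm_{S+}$ be the category of pointed $S$-schemes $Y_+$ with $Y$ smooth. The graph functor $\gamma\colon\Sm_{S+}\to\mathbf{Corr}^\fr(\Sm_S)$ is symmetric monoidal. It induces adjunctions $\gamma^*\dashv\gamma_*$ on presheaves and on spectra, with $\gamma^*\Sigma^\infty Y_+\simeq\Sigma^\infty_\fr Y$. The \emph{reconstruction theorem} \cite[Theorem 18]{Hoy} states that $\gamma^*\colon\SH(S)\to\SH^\fr(S)$ is an equivalence for every scheme $S$.

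\subsubsection{}
Let $\sC$ be the $\infty$-category of pointed presheaves on $\Sm_S$ that take finite sums to products. It is freely generated by $\Sm_{S+}$ under sifted colimits. We regard $\T$ as an object of $\sC$ and use the smash product of $\sC$.

By Voevodsky's Lemma \cite[Corollary A.1.7]{EHKSY1}, $\alpha\mapsto\hat\alpha$ identifies $\Corr^{\efr,n}_S(X,Y)$ with the set of all maps of pointed sheaves $\PP^{\wedge n}\wedge X_+\to\T^{\wedge n}\wedge Y_+$. In particular, $\h^{\efr,n}(Y_+)=\Corr^{\efr,n}_S(-,Y)$ is a functor of $Y_+\in\Sm_{S+}$. Extend it to an endofunctor of $\sC$ by sifted colimits, and set $\h^\efr=\colim_n\h^{\efr,n}$. The endofunctor $\h^\fr=\gamma_*\gamma^*$ of $\sC$ also preserves sifted colimits, and $\h^\fr(Y_+)=\Corr^\fr_S(-,Y)$. We have natural transformations
\[
\id=\h^{\efr,0}\xrightarrow{\ \iota\ }\h^\efr\xrightarrow{\ \rho\ }\h^\fr,
\]
whose composite is the unit.

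Each of these functors $\h$ has \emph{assembly maps} $\h(A)\wedge A'\to\h(A\wedge A')$. For $A=Y_+$ and $A'=Y'_+$, assembly sends a correspondence from $X$ to $Y$ and a morphism $X\to Y'$ to the same correspondence, now mapping to $Y\times_SY'$. For $\h^\fr$, it is the map induced by the monoidal structure of $\gamma$. Assembly leaves the framing unchanged, so it commutes with $\iota$ and $\rho$. For $Y\in\Sm_S$, it makes $(\h(Y_+\wedge\T^{\wedge k}))_{k\geq0}$ a prespectrum, with associated spectrum
\[
\partial\h(Y)=\colim_k\Sigma^{-k}_\T\Sigma^\infty\h(Y_+\wedge\T^{\wedge k})\in\SH(S).
\]
The next lemma is a known reformulation of the reconstruction theorem; compare \cite[\S2]{BE}.

\begin{lem}\label{lem:lin}
There is a natural equivalence $\partial\h^\fr(Y)\simeq\gamma_*\gamma^*\Sigma^\infty Y_+$ under which the composite
\[
\Sigma^\infty Y_+\xrightarrow{\ \iota\ }\partial\h^\efr(Y)\xrightarrow{\ \rho\ }\partial\h^\fr(Y)
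\]
is the unit $u$, and the map $\h^\fr(Y_+)\to\Omega^\infty\partial\h^\fr(Y)$ from the term $k=0$ is $\alpha\mapsto\Sigma^\infty_\fr(\alpha)$. Moreover, $\iota\colon\Sigma^\infty Y_+\to\partial\h^\efr(Y)$ is an equivalence.
\end{lem}

\begin{proof}
The prespectrum defining $\partial\h^\fr(Y)$ is obtained by applying $\gamma_*$ levelwise to the framed suspension prespectrum of $Y$. One passes from a prespectrum to its spectrum using motivic localization, $\Omega_\T$, and filtered colimits. The functor $\gamma_*$ commutes with $\Omega_\T$ by adjunction, and with the other two operations by \cite[Propositions 3.2.14 and 3.2.15]{EHKSY1}. This proves the first assertion.

The map $\rho\colon\h^\efr(A)\to\h^\fr(A)$ is a motivic equivalence for $A\in\Sm_{S+}$ by \ref{sssec:efr}, hence for all $A\in\sC$ by sifted colimits. So $\rho\colon\partial\h^\efr(Y)\to\partial\h^\fr(Y)$ is an equivalence. Since $u\simeq\rho\iota$ is an equivalence by the reconstruction theorem, so is $\iota$.
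\end{proof}

\subsubsection{}
For smooth $X$ and $Y$, the Yoneda lemma in the variable $E$ lets us view $\tr_V(\alpha)$ and $\tr_\eta(\alpha)$ as maps $\Sigma^\infty X_+\to\Sigma^\infty Y_+$.

\begin{thm}\label{thm:two}
Let $X,Y\in\Sm_S$. There are homotopies
\[
\gamma^*\circ\tr_\eta\simeq\gamma^*\circ\tr_V\simeq\Sigma^\infty_\fr\colon\Corr^\fr_S(X,Y)\to\Maps(\Sigma^\infty_\fr X,\Sigma^\infty_\fr Y),
\]
natural in $X$ and $Y$.
\end{thm}

\begin{proof}
The first homotopy is Theorem~\ref{thm:one}. For the second, combine the maps $\hat\alpha$ into maps of pointed Nisnevich sheaves
\[
\PP^{\wedge n}\wedge\h^{\efr,n}(Y_+)\to\T^{\wedge n}\wedge Y_+.
\]
They are natural in $Y_+$, they commute with assembly, and suspension smashes them with $\kappa$. These are equalities between maps of sheaves of sets, so they are automatically coherent. Apply $\Sigma^\infty$, cancel the invertible object $\Sigma^\infty\PP^{\wedge n}\simeq\Sigma^\infty\T^{\wedge n}$, take the colimit over $n$, and extend by sifted colimits. The result is a natural map
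\[
\Sigma^\infty\h^\efr(A)\to\Sigma^\infty A,\qquad A\in\sC,
\]
which commutes with assembly, is the identity at level $n=0$, and is adjoint to $\tr_V$ for $A=Y_+$. Taking $A=Y_+\wedge\T^{\wedge k}$ and passing to the colimit over $k$, we obtain
\[
v\colon\partial\h^\efr(Y)\to\Sigma^\infty Y_+\qquad\text{with}\qquad v\iota\simeq\id.
\]

By Lemma~\ref{lem:lin}, we have $uv\iota\simeq u\simeq\rho\iota$, and $\iota$ is an equivalence. Hence $uv\simeq\rho$, naturally in $Y$. On the term $k=0$, this says that $\gamma^*\circ\tr_V\simeq\Sigma^\infty_\fr\circ\rho$ as maps of presheaves
\[
\Corr^\efr_S(-,Y)\to\Maps(\Sigma^\infty_\fr(-),\Sigma^\infty_\fr Y).
\]
The target is an $\A^1$-invariant Nisnevich sheaf, so the homotopy extends uniquely to $\Corr^\fr_S(-,Y)$.
\end{proof}

\end{document}
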